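\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}

\title{Monochromatic triangle packings in dense red-blue graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every red-blue graph with $n$ vertices and $2n^2/5+k$ edges contains $5k/6-o(n^2)$ edge-disjoint monochromatic triangles, and that the constant $5/6$ is best possible. For complete graphs this is a conjecture of Erd\H{o}s, which Gruslys and Letzter proved with the aid of a computer; our proof needs none. We also show that every $2$-coloured $K_n$ contains $n^2/23-o(n^2)$ edge-disjoint triangles of a single colour, a step towards Jacobson's conjectured value of $n^2/20$. Finally, we extend the theorem of Balogh and Wigal on edge-disjoint cliques to any number of colours.
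\end{abstract}

\section{Introduction}

Every red-blue colouring of $K_6$ has a monochromatic triangle, and it follows that every red-blue colouring of $K_n$ has quadratically many edge-disjoint ones. Erd\H{o}s \cite{erdos} conjectured that their number is asymptotically smallest when the red edges form two disjoint cliques of order $n/2$. Partial results were obtained by Erd\H{o}s, Faudree, Gould, Jacobson and Lehel \cite{efgjl}, by Keevash and Sudakov \cite{ks} and by Tyomkyn \cite{tyomkyn}. Gruslys and Letzter \cite{gl} then settled the conjecture, showing that $n^2/12-o(n^2)$ such triangles can always be found. Their proof is an induction whose base is an extensive computer search.

Erd\H{o}s also asked what can be guaranteed if all the triangles must have the same colour. Halving the above bound gives $n^2/24$, and Gruslys and Letzter deduced from their stability theorem that $(1+\varepsilon)n^2/24$ is also valid, for an unspecified $\varepsilon>0$. In the other direction, split the vertices into five equal parts, arranged in a cycle. Colour the edges between consecutive parts red, the other edges between parts blue, and half of the edges inside the parts in each colour. Every monochromatic triangle has an edge inside a part, so neither colour has more than about $n^2/20$ edge-disjoint triangles. Jacobson conjectured that this example is extremal.

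\begin{conj}[Jacobson, see \cite{efgjl}]\label{conj:jacobson}
Every $2$-coloured $K_n$ contains $n^2/20-o(n^2)$ edge-disjoint triangles of the same colour.
\end{conj}

We do not prove this conjecture. We do obtain what is, as far as we know, the first explicit improvement on the constant $1/24$.

\begin{thm}\label{thm:same}
Every $2$-coloured $K_n$ contains $n^2/23-o(n^2)$ edge-disjoint triangles of the same colour.
\end{thm}

Both problems make sense for graphs that are not complete. Deleting the edges inside the five parts above leaves a red-blue graph with $2n^2/5$ edges and no monochromatic triangle, whereas any denser graph contains $K_6$. How many edge-disjoint monochromatic triangles do $k$ further edges force?

For a single colour this question has a long history. Gy\H{o}ri \cite{gyori} conjectured that $k$ edges beyond the Tur\'an number of $K_s$ force $(2-o(1))k/s$ edge-disjoint copies of $K_s$. Kr\'al', Lidick\'y, Martins and Pehova \cite{klmp} proved the case of triangles using flag algebras, and Balogh and Wigal \cite{bw} proved the conjecture in full; see \cite{bhmy} for recent refinements. The coloured question arises in work of Liu and Sousa \cite{ls} and of Liu, Pikhurko and Sousa \cite{lps} on monochromatic decompositions. There, inequalities of Krivelevich \cite{krivelevich} and Yuster \cite{yuster} give $k/2-o(n^2)$ monochromatic triangles. We determine the best constant for two colours.

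\begin{thm}\label{thm:dense}
Every red-blue graph with $n$ vertices and $2n^2/5+k$ edges contains $5k/6-o(n^2)$ edge-disjoint monochromatic triangles.
\end{thm}

For $K_n$ we have $k=n^2/10-n/2$, so Theorem~\ref{thm:dense} contains the theorem of Gruslys and Letzter, and the colouring with two red cliques shows that $5/6$ cannot be increased. Theorems~\ref{thm:same} and~\ref{thm:dense} are both immediate from our main result, which follows. Write $\nu(H)$ for the largest number of edge-disjoint triangles in $H$, and $G_R$ and $G_B$ for the colour classes of a red-blue graph $G$.

\begin{thm}\label{thm:main}
Let $G$ be a red-blue graph with $n$ vertices and $2n^2/5+k$ edges, and suppose that $\nu(G_R)\ge\nu(G_B)$. Then
\[
12\,\nu(G_R)+11\,\nu(G_B)\ \ge\ 10k-o(n^2).
\]
\end{thm}

A much simpler argument in the same framework applies to all cliques and all numbers of colours. Let $\nu_s(H)$ be the largest number of edge-disjoint copies of $K_s$ in $H$.

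\begin{thm}\label{thm:cliques}
Fix $s_1,\dots,s_r\ge3$, and let $m$ be the Ramsey number $R(s_1,\dots,s_r)$. Let $G$ be an $r$-coloured graph with colour classes $G_1,\dots,G_r$, with $n$ vertices and with $\bigl(1-\frac1{m-1}\bigr)\frac{n^2}{2}+k$ edges. Then
\[
\sum_{i=1}^r s_i\,\nu_{s_i}(G_i)\ \ge\ 2k-o(n^2).
\]
\end{thm}

The case $r=1$ is the bound of Balogh and Wigal. When every $s_i$ equals $s$, we get $2k/s-o(n^2)$ monochromatic copies of $K_s$, in place of the $k/\lfloor s^2/4\rfloor-o(n^2)$ given by the argument in \cite{lps}. Adding $k$ edges to a blow-up of a Ramsey colouring shows that no bound larger than $k+O(1)$ is possible.

The next section outlines the proof of Theorem~\ref{thm:main} and reduces it to two lemmas.

\section{Overview}\label{sec:overview}

\subsection{A reduction to fractional covers}

A \emph{fractional $K_s$-cover} of a graph $H$ assigns weights in $[0,1]$ to the edges so that every copy of $K_s$ has total weight at least $1$. Let $\nu_s^*(H)$ be the least total weight of such a cover, and write $\nu^*=\nu_3^*$. By linear programming duality, this is also the fractional packing number. As in \cite{ks,tyomkyn,gl,bw}, the following theorem lets us work with $\nu_s^*$ throughout.

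\begin{thm}[Haxell and R\"odl \cite{hr}]\label{thm:hr}
For fixed $s$, every $n$-vertex graph $H$ satisfies $\nu_s(H)\ge\nu_s^*(H)-o(n^2)$.
\end{thm}

Theorem~\ref{thm:main} thus follows from the next statement, which has no error term.

\begin{thm}\label{thm:frac}
Let $G$ be a red-blue graph on $n$ vertices with $\nu^*(G_R)\ge\nu^*(G_B)$. Then
\[
12\,\nu^*(G_R)+11\,\nu^*(G_B)\ \ge\ 10\,e(G)-4n^2.
\]
\end{thm}

A \emph{cover} of a red-blue graph $G$ on $V$ is a symmetric function $w\colon V\times V\to[0,1]$ that restricts to a fractional triangle cover of each colour class, and that equals $1$ on non-edges and on the diagonal. We call an edge \emph{null} if its weight is $0$, and \emph{partial} if its weight lies strictly between $0$ and $1$. A pair of weight $1$ is \emph{full}; this includes non-edges and diagonal pairs.

\subsection{Controlling the degrees}

We weight the vertices too, in the manner of Motzkin and Straus \cite{ms}; for an earlier use of this idea with several quadratic forms at once, see F\"uredi and Maleki \cite{fm}. For a symmetric function $A$ on $V\times V$ and a probability vector $p$ on $V$, write
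\[
A(v,p)=\sum_{u\in V}p(u)A(v,u)\qquad\text{and}\qquad A(p)=\sum_{v\in V}p(v)A(v,p).
\]
If $p$ is a local minimiser of $A(p)$ among probability vectors, then $A(v,p)$ is constant on the support of $p$, and so equals $A(p)$ there. We need a version of this fact for the function
\[
\Phi(p;A,B,M)=M(p)+1.1\bigl(A(p)+B(p)\bigr)+0.1\max\{A(p),B(p)\}.
\]

\begin{obs}\label{obs:regular}
Suppose that $p$ minimises $\Phi(\,\cdot\,;A,B,M)$. Then there are $\kappa_R,\kappa_B\ge1.1$ with $\kappa_R+\kappa_B=2.3$ such that every $v$ in the support of $p$ satisfies
\[
(M+\kappa_RA+\kappa_BB)(v,p)=\Phi(p;A,B,M).
\]
\end{obs}

\begin{proof}
We have $\Phi=\max\{C_1(p),C_2(p)\}$, where $C_1=M+1.2A+1.1B$ and $C_2=M+1.1A+1.2B$. If $C_1(p)\ne C_2(p)$, then $p$ is a local minimiser of the larger form, and we are done. Otherwise, consider the vectors that have sum zero and are supported inside the support of $p$. There is no such direction in which both forms have negative derivative. By Gordan's theorem of the alternative, some convex combination $C$ of $C_1$ and $C_2$ has derivative zero in all these directions. Hence $C(v,p)$ is constant on the support of $p$, with value $C(p)=\Phi$.
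\end{proof}

\subsection{Two key lemmas}

In a minimal counterexample to Theorem~\ref{thm:frac}, Observation~\ref{obs:regular} makes all weighted degrees smaller than $1/5$. Our first lemma shows that the null edges then form a triangle-free graph.

\begin{lem}\label{lem:null}
Let $\kappa_R,\kappa_B\ge1.1$ satisfy $\kappa_R+\kappa_B=2.3$. Consider a red-blue complete graph on $V$ and a symmetric \emph{cost} function $c\colon V\times V\to[0,1]$ that equals $1$ on the diagonal. Suppose that the following hold.
\begin{itemize}
\item[\rm(a)] Every triangle of colour $\chi\in\{R,B\}$ whose edges all cost less than $1$ has total cost at least $\kappa_\chi$.
\item[\rm(b)] There is a probability vector $p$ with $c(v,p)<1/5$ for every $v\in V$.
\end{itemize}
Then there is no triangle whose three edges all cost $0$.
\end{lem}

Optimality of the cover allows us to treat every partial edge as if it had weight $1/3$. A second application of Observation~\ref{obs:regular} then gives the null edges large minimum degree, and our second lemma describes the resulting structure.

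\begin{lem}\label{lem:bip}
Let $w$ be a cover of a red-blue graph on $V$ whose null edges form a triangle-free graph, and let $p$ be a probability vector with support $V$. Let $d(v)$ be the $p$-weight of the set of vertices joined to $v$ by a null edge, and let $f(v)$ be the $p$-weight of the set of vertices that form a full pair with $v$. Suppose that $d(v)>2/5+2f(v)$ for every $v\in V$. Then $V$ has a partition into two parts such that no null edge lies inside a part, and all partial edges inside the parts have the same colour.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Given a cover $w$, let $A_w$ agree with $w$ on red edges and vanish elsewhere, and define $B_w$ likewise for blue edges. Let $M$ be the indicator function of the non-edges and the diagonal. We show that
\begin{equation}\label{eq:goal}
\Phi(p;A_w,B_w,M)\ge 1/5
\end{equation}
for all $p$ and $w$. This suffices: if $p$ is uniform and $w$ is optimal in both colours, then \eqref{eq:goal} reads
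\[
1-\frac{2e(G)}{n^2}+\frac{2.4\,\nu^*(G_R)+2.2\,\nu^*(G_B)}{n^2}\ge\frac15,
\]
which is the required inequality.

By compactness, some pair $(p,w)$ minimises the left-hand side of \eqref{eq:goal}. Suppose that the minimum is less than $1/5$. We may delete the vertices outside the support of $p$, because a cover of an induced subgraph extends to the whole graph by giving all other pairs weight $1$. Take $\kappa_R,\kappa_B$ from Observation~\ref{obs:regular}, and set
\[
c=\min\{1,\ M+\kappa_RA_w+\kappa_BB_w\}.
\]
Colour the non-edges arbitrarily. The hypotheses of Lemma~\ref{lem:null} hold, so the null edges form a triangle-free graph.

Next we claim that, for each colour $\chi$,
\begin{equation}\label{eq:third}
\sum_{uv\text{ partial, of colour }\chi}p(u)p(v)\bigl(w(u,v)-1/3\bigr)\ \ge\ 0.
\end{equation}
(This is a form of the complementary slackness count used by Krivelevich \cite{krivelevich}.) For small $t>0$, replace $w$ by $w+t(w-1/3)$ on the partial edges of colour $\chi$. All weights remain in $[0,1]$, so a triangle with a full edge is still covered. Any other triangle of colour $\chi$ has at most three partial edges, whose weights sum to at least $1$, so its total weight does not decrease. The new function is therefore a cover. Since $\Phi$ is strictly increasing in each of $A_w(p)$ and $B_w(p)$, minimality gives \eqref{eq:third}.

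Let $A'$ equal $1/3$ on partial red edges and vanish elsewhere, define $B'$ likewise, and let $M'$ be the indicator function of the full pairs. Moving the full edges from $A_w$ and $B_w$ to $M$ does not increase $\Phi$, so \eqref{eq:third} gives $\Phi(p;A',B',M')<1/5$. Let $p'$ minimise $\Phi(\,\cdot\,;A',B',M')$, and delete the vertices outside its support. Define $d$ and $f$ as in Lemma~\ref{lem:bip}, using $p'$. By Observation~\ref{obs:regular}, every vertex $v$ satisfies
\[
f(v)+\tfrac13\bigl(1-f(v)-d(v)\bigr)<\tfrac15,
\]
that is, $d(v)>2/5+2f(v)$. Let $V_1,V_2$ be the parts given by Lemma~\ref{lem:bip}, and say that the partial edges inside them are red. Every pair inside a part is full or a partial red edge, so
\[
3A'(p')+M'(p')\ge p'(V_1)^2+p'(V_2)^2\ge1/2.
\]
Hence $\Phi(p';A',B',M')\ge1.2A'(p')+M'(p')\ge1/5$, a contradiction.
\end{proof}

\subsection{Structure of the paper}

In Section~\ref{sec:light} we prove Theorem~\ref{thm:cliques}, and we give a proof of Erd\H{o}s's conjecture that takes only a few lines. The rest of the paper does not depend on that section. Lemma~\ref{lem:null} is proved in Section~\ref{sec:null} and Lemma~\ref{lem:bip} in Section~\ref{sec:bip}. Section~\ref{sec:conc} discusses what remains open.

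\section{Light sets}\label{sec:light}

The following observation is an exchange argument of the kind used by Lov\'asz \cite{lovasz} to split a graph into parts of small maximum degree.

\begin{obs}\label{obs:light}
Let $c$ be a symmetric function on $V\times V$, and let $\lambda$ be the minimum of $c(p)$ over probability vectors $p$. For every $m$ there are vertices $v_1,\dots,v_m$, not necessarily distinct, such that $\sum_{j\ne i}c(v_i,v_j)\le(m-1)\lambda$ for every $i\in[m]$.
\end{obs}

\begin{proof}
Let $p$ attain the minimum, so $c(v,p)=\lambda$ on its support. Choose $v_1,\dots,v_m$ from the support so as to minimise $\sum_{i<j}c(v_i,v_j)$. Replacing $v_i$ by a $p$-random vertex cannot decrease this sum, so $\sum_{j\ne i}c(v_i,v_j)\le\sum_{j\ne i}c(v_j,p)=(m-1)\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Let $w_i$ be a minimum fractional $K_{s_i}$-cover of $G_i$. Set $c=\min\{1,s_iw_i/2\}$ on the edges of $G_i$, and $c=1$ on non-edges and on the diagonal.

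Suppose that $c(p)<1/(m-1)$ for some $p$. By Observation~\ref{obs:light}, there are $m$ vertices, each of which has total cost less than $1$ to the others. These vertices are distinct and pairwise adjacent, so for some $i$ they span a copy of $K_{s_i}$ in $G_i$. Its edges all cost less than $1$, so their total cost is at least $s_i/2$. Thus one of its $s_i$ vertices has total cost at least $1$ to the others, a contradiction.

Taking $p$ to be uniform, we obtain
\[
\frac1{m-1}\le c(p)\le1-\frac{2e(G)}{n^2}+\frac1{n^2}\sum_is_i\,\nu^*_{s_i}(G_i).
\]
That is, $\sum_is_i\,\nu^*_{s_i}(G_i)\ge2k$, and Theorem~\ref{thm:hr} completes the proof.
\end{proof}

Observation~\ref{obs:light} also gives a direct proof of the main theorem of \cite{gl}.

\begin{prop}
Every red-blue colouring $G$ of $K_n$ satisfies $\nu^*(G_R)+\nu^*(G_B)\ge n^2/12-n/2$.
\end{prop}

\begin{proof}
It suffices to show that $w(p)\ge1/6$ for every cover $w$ and uniform $p$. If this fails, then Observation~\ref{obs:light} gives seven distinct vertices, each with total weight less than $1$ to the other six. By Goodman's theorem \cite{goodman}, every $2$-coloured $K_7$ has at least four monochromatic triangles. No two of these share an edge, as otherwise the weights at the two ends of that edge would sum to at least $2$. So the seven vertices span total weight at least $4$. But they span less than $7/2$, a contradiction.
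\end{proof}

\section{Triangles of cost zero}\label{sec:null}

In this section we prove Lemma~\ref{lem:null}, and we assume its hypotheses throughout. We write $c(uv)$ for $c(u,v)$. For $q\colon V\to[0,\infty)$ let $c(z,q)=\sum_vq(v)c(zv)$, and identify each set of vertices with its indicator function. We call $q$ a \emph{test} if $c(z,q)\ge1$ for every $z\in V$.

\begin{obs}\label{obs:test}
Every test has total weight greater than $5$.
\end{obs}

\begin{proof}
By (b), we have $1\le\sum_zp(z)c(z,q)=\sum_vq(v)c(v,p)<\frac15\sum_vq(v)$.
\end{proof}

Our plan is to extend a triangle of cost zero to a test of weight at most $5$. We first deal with pentagons.

\subsection{Pentagons}

A \emph{pentagon} is a set of five vertices on which each colour forms a $5$-cycle.

\begin{prop}\label{prop:pentagon}
Every pentagon whose edges all cost less than $1$ has two edges of total cost greater than $1.2$.
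\end{prop}

\begin{proof}
Let $P$ be a counterexample of least total cost. By Observation~\ref{obs:test}, some vertex $z$ has $c(z,P)<1$. In particular $z\notin P$, and all edges from $z$ to $P$ cost less than $1$. By symmetry, we may assume that $z$ has at least three red neighbours in $P$. Let $v_0v_1v_2v_3v_4$ be the red cycle.

If $z$ has at least four red neighbours in $P$, then they span two disjoint red edges. If its red neighbours are exactly $v_i,v_{i+2},v_{i+3}$, then $zv_{i+2}v_{i+3}$ is red and $zv_{i+1}v_{i+4}$ is blue. In both cases there are two monochromatic triangles that meet only in $z$, and (a) gives $c(z,P)\ge2.2-1.2=1$, a contradiction.

We may therefore assume that the red neighbours of $z$ are exactly $v_0,v_1,v_2$. Then $P'=(P\setminus\{v_1\})\cup\{z\}$ is a pentagon. Write $x_i=c(zv_i)$. Applying (a) to $zv_0v_1$ and to $zv_1v_2$, and using $\sum_ix_i<1$, we get
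\[
x_2+x_3+x_4<c(v_0v_1)\qquad\text{and}\qquad x_0+x_3+x_4<c(v_1v_2).
\]
So each of the four edges of $P'$ at $z$ costs less than one of $v_0v_1$ and $v_1v_2$, and together they cost less than $c(v_0v_1)+c(v_1v_2)$. It follows that $P'$ is a counterexample of smaller total cost, a contradiction.
\end{proof}

\subsection{Deficient vertices}

Suppose that $S=\{a,b_1,b_2\}$ spans a triangle whose edges all cost $0$. By (a) it is not monochromatic. The hypotheses are symmetric in the two colours, so we may assume that $b_1b_2$ is red and that $ab_1$ and $ab_2$ are blue.

Write $h(z)=c(z,S)$. If $h(z)<1$, then $z\notin S$, and by (a) the vertex $z$ forms no monochromatic triangle with two vertices of $S$. Hence
\begin{equation}\label{eq:type}
\text{if $h(z)<1$, then at least one of $zb_1$ and $zb_2$ is blue, and $za$ is red.}
\end{equation}
Let $u$ be a vertex that minimises $h$, and set
\[
\eta=h(u),\qquad \sigma=\max_{s\in S}c(us),\qquad Q=S\cup\{u\}.
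\]
By (b), the $p$-average of $h$ is less than $3/5$, so $\sigma\le\eta<0.6$. By \eqref{eq:type}, the edge $ua$ is red, and we may assume that $ub_1$ is blue.

Let $\delta(z)=1-c(z,Q)$, and call $z$ \emph{deficient} if $\delta(z)>0$. A deficient vertex lies outside $Q$, its edges to $Q$ all cost less than $1$, and \eqref{eq:type} applies to it. Since $h(z)\ge\eta\ge\sigma$, every vertex $z$ satisfies
\begin{equation}\label{eq:u}
\delta(z)+c(zu)\le1-\sigma.
\end{equation}
We say that $q\colon V\to[0,\infty)$ \emph{serves} $z$ if $c(z,q)\ge\delta(z)$. It suffices to find $q$ of total weight at most $1$ that serves every deficient vertex, because then $Q+q$ contradicts Observation~\ref{obs:test}.

\begin{claim}\label{claim:boost}
Let $z$ be deficient, let $s\in S$, and suppose that $zus$ is a triangle of colour $\chi$. Then
\begin{equation}\label{eq:apex}
\delta(z)+\bigl(h(z)-c(zs)\bigr)\le c(us)-(\kappa_\chi-1).
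\end{equation}
In particular $c(us)>0.1$. Moreover, placing weight $(c(us)-0.1)/\eta$ on $s$ serves $z$.
\end{claim}

\begin{proof}
The left-hand side of \eqref{eq:apex} equals $1-c(zs)-c(zu)$, so \eqref{eq:apex} follows from (a). Let $e=h(z)-c(zs)\ge0$ and $\beta=(c(us)-0.1)/\eta\in(0,1)$. Then
\[
\beta\,c(zs)\ge\beta(\eta-e)\ge c(us)-0.1-e\ge\delta(z).\qedhere
\]
\end{proof}

Suppose that $ub_2$ is blue. Then, by \eqref{eq:type}, every deficient vertex forms a monochromatic triangle with $u$ and a vertex of $S$. The weights supplied by Claim~\ref{claim:boost} sum to at most $1$, and we are done.

From now on, then, $ub_2$ is red. We split the deficient vertices into three sets.
\begin{itemize}
\item $X$ consists of those joined to $u$ in red. For $z\in X$, the triangle $zua$ is red.
\item $Y$ consists of those joined to both $u$ and $b_1$ in blue. For $z\in Y$, the triangle $zub_1$ is blue.
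\item $Z$ consists of the others. They are joined to $a$ and $b_1$ in red, and to $u$ and $b_2$ in blue.
\end{itemize}
Every $z\in X$ is joined to $b_2$ in blue. Indeed, otherwise we may apply (a) to both $zua$ and $zub_2$, obtaining $h(z)+2c(zu)\ge2.2-\eta$. As $h(z)\ge\eta$, this gives $c(z,Q)\ge1.1$, a contradiction.

Claim~\ref{claim:boost} applies to $X$ and $Y$, but not to $Z$. For $Z$ we use Proposition~\ref{prop:pentagon}. Set $\tau=\max\{\sigma-0.2,\,0\}$, so that $\tau<0.4$.

\begin{claim}\label{claim:heavy}
For every $z\in Z$ there is a vertex $s(z)\in S$ with $c(z\,s(z))>1.2-\sigma$. Consequently,
\[
\delta(z)+c\bigl(z,Q\setminus\{s(z)\}\bigr)<\sigma-0.2=\tau.
\]
\end{claim}

\begin{proof}
The set $Q\cup\{z\}$ is a pentagon with red cycle $a\,u\,b_2\,b_1\,z$, and its edges all cost less than $1$. By Proposition~\ref{prop:pentagon}, two of its edges have total cost greater than $1.2$. The edges inside $S$ cost nothing, the edges from $u$ to $S$ cost $\eta<0.6$ in total, and the edges at $z$ cost less than $1$ in total. So one of the two edges joins $u$ to $S$, and the other is an edge at $z$ of cost greater than $1.2-\sigma$. By \eqref{eq:u}, the latter edge is not $zu$. The left-hand side of the displayed inequality equals $1-c(z\,s(z))$, and it is positive, so the rest of the claim follows.
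\end{proof}

If $\sigma\le0.1$, then Claims~\ref{claim:boost} and~\ref{claim:heavy} show that no vertex is deficient, and we are done. So we assume that $\sigma>0.1$. For $s\in S$ let $Z_s=\{z\in Z:s(z)=s\}$. We call two vertices of $Z$, possibly equal, \emph{compatible} unless one is in $Z_a$ and the other is in $Z_{b_1}$.

\begin{claim}\label{claim:Z}
Let $z,z'\in Z$ satisfy $\delta(z)\le\delta(z')$. Then $c(zz')\ge\delta(z)+0.1$. If $z$ and $z'$ are compatible, then also $\tau\,c(zz')\ge\delta(z)$.
\end{claim}

\begin{proof}
Write $\delta=\delta(z)$, so $\delta<\tau<0.4$. Both statements are clear if $c(zz')=1$, so suppose that $c(zz')<1$. If $zz'$ is red, it forms a red triangle with each of $a$ and $b_1$. If it is blue, it forms a blue triangle with each of $u$ and $b_2$. Applying (a) to both triangles gives $2c(zz')\ge2.2-2(1-\delta)$, which is the first statement.

If $z$ and $z'$ are compatible, then one of these two triangles contains neither $s(z)$ nor $s(z')$. By (a) and Claim~\ref{claim:heavy}, we have $c(zz')\ge1-2(\tau-\delta)$. Hence $\tau\,c(zz')-\delta\ge(1-2\tau)(\tau-\delta)\ge0$.
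\end{proof}

\subsection{Proof of Lemma~\ref{lem:null}}

It remains to serve $X\cup Y\cup Z$ with total weight at most $1$. We consider two cases. Below, any instruction to place weight on a vertex of an empty set is to be ignored.

\medskip
\noindent\textbf{Case 1: $\sigma\le0.43$ or $\eta-\sigma\ge0.1$.}
Write $\{a,b_1\}=\{s,s'\}$, where $c(us)\ge c(us')$. Then $c(us)\le\sigma$ and $c(us')\le\eta-\sigma$. Place
\begin{itemize}
\item weight $(\sigma-0.1)/\eta$ on $s$;
\item weight $\max\{\eta-\sigma-0.1,\,0\}/\eta$ on $s'$;
\item weight $\tau$ on a vertex of $Z\setminus Z_s$ with largest $\delta$.
\end{itemize}
By Claim~\ref{claim:boost}, the first two weights serve $X\cup Y$. The first also serves $Z_s$: for $z\in Z_s$, Claim~\ref{claim:heavy} gives $c(zs)>0.6>\eta$ and $\delta(z)<\sigma-0.1$. Any two vertices of $Z\setminus Z_s$ are compatible, so the third weight serves $Z\setminus Z_s$ by Claim~\ref{claim:Z}.

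If $\eta-\sigma\ge0.1$, then $\sigma<0.5$, and the total weight is
\[
1-0.2/\eta+\tau<2/3+0.3<1.
\]
Otherwise $\sigma\le0.43$, and the total weight is at most $1-0.1/\sigma+\tau$. This is less than $1$, because $\sigma\tau\le0.43\cdot0.23<0.1$.

\medskip
\noindent\textbf{Case 2: $\sigma>0.43$ and $\eta-\sigma<0.1$.}
At most one of $c(ua)$ and $c(ub_1)$ exceeds $0.1$. By Claim~\ref{claim:boost}, at least one of $X$ and $Y$ is empty. Let $W$ be the other one, and set
\[
t=\begin{cases}7/12&\text{if }\sigma<0.45,\\ 1-\sigma&\text{if }\sigma\ge0.45.\end{cases}
\]

\begin{claim}\label{claim:W}
If $y,y'\in W$ satisfy $\delta(y)\le\delta(y')$, then $t\,c(yy')\ge\delta(y)$.
\end{claim}

\begin{proof}
Write $\delta=\delta(y)$. By \eqref{eq:u} we have $\delta\le1-\sigma\le t$, so we may assume that $c(yy')<1$. Let $(\chi,s,s^*)$ be $(R,a,b_2)$ if $W=X$, and $(B,b_1,a)$ if $W=Y$, and let $\bar\chi$ be the colour other than $\chi$. Every vertex of $W$ forms a triangle of colour $\chi$ with $u$ and $s$, and is joined to $s^*$ in colour $\bar\chi$.

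Suppose that $yy'$ has colour $\chi$. Applying (a) to $yy'u$ and using \eqref{eq:u}, we get
\begin{equation}\label{eq:same}
c(yy')\ge(2\sigma-0.9)+2\delta.
\end{equation}
Applying (a) to both $yy'u$ and $yy's$, as in Claim~\ref{claim:Z}, we also get
\begin{equation}\label{eq:double}
c(yy')\ge0.1+\delta.
\end{equation}
Suppose instead that $yy'$ has colour $\bar\chi$. By \eqref{eq:apex}, both $c(ys^*)$ and $c(y's^*)$ are at most $\sigma-(\kappa_\chi-1)-\delta$. Since $\kappa_{\bar\chi}+2\kappa_\chi=2.3+\kappa_\chi\ge3.4$, applying (a) to $yy's^*$ gives
\begin{equation}\label{eq:other}
c(yy')\ge(1.4-2\sigma)+2\delta.
\end{equation}

First let $0.43<\sigma<0.45$. Inequality \eqref{eq:other} gives $c(yy')\ge2\delta$, while \eqref{eq:same} and \eqref{eq:double} together give
\[
c(yy')\ge\tfrac57(2\delta-0.04)+\tfrac27(\delta+0.1)=\tfrac{12}7\delta.
\]
So the claim holds for either colour of $yy'$.

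Now let $0.45\le\sigma<0.6$. Both \eqref{eq:same} and \eqref{eq:other} have the form $c(yy')\ge\alpha+2\delta$, where $\alpha\ge\max\{0,2\sigma-1\}$. As $\delta\le1-\sigma$, it follows that
\[
(1-\sigma)\,c(yy')-\delta\ge(1-\sigma)\alpha-(2\sigma-1)\delta\ge0.\qedhere
\]
\end{proof}

Place weight $t$ on a vertex of $W$ with largest $\delta$. By Claim~\ref{claim:W}, this serves $W$.

Next, place weight $\tau$ on a vertex $z_0$ of $Z$ with largest $\delta$. By Claim~\ref{claim:Z}, this serves all the vertices of $Z$ that are compatible with $z_0$. The remaining vertices of $Z$ lie in a single set $Z_s$, so they are compatible with each other. Let $z_1$ be one of them with largest $\delta$, and place weight $\tau(0.9-\tau)$ on it. For each remaining vertex $z$, Claim~\ref{claim:Z} and the bound $\delta(z)<\tau$ give
\[
\tau\,c(zz_0)+\tau(0.9-\tau)\,c(zz_1)\ \ge\ (\tau+0.1)\,\delta(z)+(0.9-\tau)\,\delta(z)=\delta(z).
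\]
So every deficient vertex is served, with total weight at most $t+\tau(1.9-\tau)$. If $\sigma<0.45$, then $\tau<0.25$, and this is at most $7/12+0.4125<1$. If $\sigma\ge0.45$, then $t=0.8-\tau$, and it equals $1-(0.4-\tau)(0.5-\tau)<1$.

\medskip
In both cases we have contradicted Observation~\ref{obs:test}. This proves Lemma~\ref{lem:null}.\qed

\section{The bipartite structure}\label{sec:bip}

In this section we prove Lemma~\ref{lem:bip}. The first step is the argument of Andr\'asfai, Erd\H{o}s and S\'os \cite{aes}, with vertex weights.

\begin{proof}[Proof of Lemma~\ref{lem:bip}]
Let $H$ be the graph of null edges. Suppose that $H$ is not bipartite, and let $C$ be a shortest odd cycle in it. Then $C$ has length at least $5$, and every vertex has at most two $H$-neighbours on $C$. Hence $\sum_{v\in C}d(v)\le2$, contrary to $d(v)>2/5$.

So $H$ is bipartite. Call its parts $V_1$ and $V_2$, and write $p(V_i)=2/5+\gamma_i$. Then $\gamma_1,\gamma_2>0$ and $\gamma_1+\gamma_2=1/5$. For $v\in V_{3-i}$, the degree condition says that
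\begin{equation}\label{eq:miss}
\bigl(p(V_i)-d(v)\bigr)+2f(v)<\gamma_i,
\end{equation}
and both terms on the left are non-negative.

Let $N_R(v)$ and $N_B(v)$ be the red and blue neighbourhoods of $v$ in $H$. We say that $v$ \emph{leans blue} if $p(N_B(v))>p(N_R(v))$, and that it \emph{leans red} if the reverse strict inequality holds.

\begin{claim}\label{claim:lean}
Both ends of a partial red edge inside a part lean blue, and both ends of a partial blue edge inside a part lean red.
\end{claim}

\begin{proof}
By symmetry, it suffices to consider a partial red edge $vv'$ in $V_2$ and to show that $v$ leans blue. As $w$ is a cover, the sets $N_R(v)$ and $N_R(v')$ are disjoint.

Let $T=N_R(v)\cap N_B(v')\subseteq V_1$. A red edge inside $T$ forms a red triangle with two null edges at $v$, and a blue edge inside $T$ forms a blue triangle with two null edges at $v'$. So every pair in $T$ is full. Thus either $T$ is empty, or $p(T)\le f(x)$ for any $x\in T$. In both cases $p(T)<\gamma_2/2$, by \eqref{eq:miss}.

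The vertices of $N_R(v)\setminus T$ lie in $V_1$ and are not $H$-neighbours of $v'$. By \eqref{eq:miss}, their total weight is less than $\gamma_1$. Hence $p(N_R(v))<\gamma_1+\gamma_2/2<1/5<d(v)/2$, as required.
\end{proof}

Every pair inside a part is either full or a partial edge. By \eqref{eq:miss} we have $f(v)<1/10$ for every $v$, while $p(V_i)>2/5$. So any two vertices of $V_i$ are joined by partial edges to a common vertex of $V_i$. By Claim~\ref{claim:lean}, all the vertices of $V_i$ lean the same way. Moreover, the sum
\[
\sum_{v\in V_i}p(v)\Bigl(p(N_B(v))-p(N_R(v))\Bigr)
\]
is the same for $i=1$ and $i=2$, so the two parts lean the same way. Applying Claim~\ref{claim:lean} once more, we conclude that all partial edges inside the parts have the same colour.
\end{proof}

\section{Conclusion}\label{sec:conc}

Conjecture~\ref{conj:jacobson} remains open. Some of the gap between $1/23$ and $1/20$ comes from the constant $1.1$ in Lemma~\ref{lem:null}. If that lemma holds whenever $\kappa_R,\kappa_B\ge1$, then the proof in Section~\ref{sec:overview} yields $6\nu(G_R)+5\nu(G_B)\ge5k-o(n^2)$, and hence the constant $1/22$. Going further seems to need a new idea, because a pentagon with all edge costs zero shows that the number $1/5$ in the lemma cannot be increased.

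Any proof of the conjecture must also accommodate a second, nearly extremal colouring. Take a red clique $A$ and two blue cliques $B_1,B_2$ of equal size. Join $B_1$ to $B_2$ in red, and join $A$ to both of them in blue. Every red triangle lies in $A$, and every blue triangle has an edge inside $B_1$ or $B_2$. When $|A|\approx(3-\sqrt6)n$, neither colour has more than about $n^2/(10+4\sqrt6)\approx n^2/19.8$ edge-disjoint triangles.

The following common strengthening of the conjectures of Erd\H{o}s and Jacobson would be tight for both of their extremal colourings.

\begin{qn}
Does every red-blue colouring $G$ of $K_n$ with $\nu(G_R)\ge\nu(G_B)$ satisfy $3\nu(G_R)+2\nu(G_B)\ge n^2/4-o(n^2)$?
\end{qn}

Theorem~\ref{thm:dense} is asymptotically tight at the two ends of the range of $k$, and it would be interesting to know the minimum in between. For larger cliques, even complete graphs are not understood. As $R(4,4)=18$, Theorem~\ref{thm:cliques} gives $n^2/68-o(n^2)$ edge-disjoint monochromatic copies of $K_4$ in every $2$-coloured $K_n$. Three equal red cliques, joined in blue, allow only about $n^2/36$.

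\begin{qn}
Does every $2$-coloured $K_n$ contain $n^2/36-o(n^2)$ edge-disjoint monochromatic copies of $K_4$?
\end{qn}

\end{document}
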